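\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short solution of the dual Minkowski problem\\ for pseudo-cones and negative indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
{Let $C\subset\R^n$ be a pointed closed convex cone with interior points, and let $q<0$. By a theorem of Schneider, each nonzero finite Borel measure on the unit vectors of the dual cone is the $q$th dual curvature measure of a $C$-pseudo-cone. We give a short proof that needs no variational formula. An extremal pseudo-cone is compared with the sets obtained by moving some of its supporting hyperplanes inward, and Bernoulli's inequality takes the place of differentiation. Separately, we give a short proof of Schneider's derivative formula for radial measures.}\\[2mm]
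{\em Keywords:} pseudo-cone, dual curvature measure, Minkowski type theorem, radial measure\\[1mm]
2020 Mathematics Subject Classification: 52A20
\end{abstract}

\section{Introduction}\label{sec1}

Minkowski's existence theorem describes the measures on the unit sphere that are surface area measures of convex bodies (see \cite[Chap. 8]{Sch14}). Its variational proof has two parts. One finds a body that is extremal for a functional built from the given measure, and then one identifies the surface area measure of this body. For polytopes, the second part only requires moving one facet at a time. For general bodies, one follows Aleksandrov: the support function is perturbed by a continuous function, the Wulff shape of the result is formed, and its volume is differentiated \cite[Sect. 7.5]{Sch14}.

Many later Minkowski type theorems have been proved on this pattern, each with a variational formula of its own; an account is given by Huang, Yang and Zhang \cite{HYZ25}. For the dual curvature measures of convex bodies, the formula is due to Huang, Lutwak, Yang and Zhang \cite{HLYZ16}, who introduced these measures, and the existence problem for negative indices was solved by Zhao \cite{Zha17}. Schneider \cite{Sch26} obtained the corresponding existence theorem for pseudo-cones, again by way of a variational formula.

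We show here that for Schneider's theorem one can stay with the idea of moving facets. We move all supporting hyperplanes whose normal vectors lie in a given closed set, and we move them in one direction only. Two obvious inclusions then yield an inequality between the given measure and the dual curvature measure. Since the total masses agree, the measures are equal.

\section{The problem for pseudo-cones}\label{sec2}

Our notation is essentially that of \cite{Sch26}. Let $n\ge 2$, let $o$ be the origin and $\Sn$ the unit sphere of $\R^n$, and fix a closed convex cone $C\subset\R^n$ that has interior points and contains no line. With the dual cone $C^\circ:=\{u\in\R^n:\langle x,u\rangle\le 0\ \forall x\in C\}$, put
$$ \Omega_C:=\Sn\cap{\rm int}\,C,\qquad U:=\Sn\cap C^\circ.$$
The compact set $U$ is written ${\rm cl}\,\Omega_{C^\circ}$ in \cite{Sch26}. For $u\in U$, the function $|\langle\cdot\,,u\rangle|$ agrees on $C$ with the linear function $-\langle\cdot\,,u\rangle$, and it is positive on ${\rm int}\,C$.

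By $ps(C)$ we denote the set of {\em $C$-pseudo-cones}. These are the nonempty closed convex sets $K$ with
$$ o\notin K\subseteq C\quad\mbox{and}\quad K+C\subseteq K.$$
(Given $K\subseteq C$, the last condition says that $K$ has recession cone $C$.) Such a set satisfies $\lambda K\subseteq K$ for $\lambda\ge 1$, and every closed halfspace containing it has its outer unit normal vector in $U$. Its absolute support function and its radial function are
$$ \overline h_K(u):=\inf_{x\in K}|\langle x,u\rangle|\quad(u\in U),\qquad \rho_K(v):=\min\{r>0:rv\in K\}\quad(v\in\Omega_C).$$
Evidently,
\begin{equation}\label{2.1}
0\le\overline h_K\le{\rm dist}(o,K)\le\rho_K<\infty.
\end{equation}

The definition of the measures rests on the following standard facts (see \cite[Sect. 2.2]{Sch14} for the normal vectors). The function $\rho_K$ is continuous. For all $v\in\Omega_C$ outside a set $\eta_K$ of spherical Lebesgue measure zero, $K$ has exactly one outer unit normal vector $\alpha_K(v)$ at $\rho_K(v)v$, and the map $\alpha_K:\Omega_C\setminus\eta_K\to U$ is continuous. For $q<0$, the $q$th {\em dual curvature measure} and {\em dual volume} of $K$ are then given by
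$$ \widetilde C_q(K,\omega):=\frac1n\int_{\alpha_K^{-1}(\omega)}\rho_K(v)^q\,\D v,\qquad \widetilde V_q(K):=\widetilde C_q(K,U)=\frac1n\int_{\Omega_C}\rho_K(v)^q\,\D v,$$
where $\omega\subseteq U$ is a Borel set and $\D v$ refers to spherical Lebesgue measure. Both are homogeneous of degree $q$ in $K$. By (\ref{2.1}), the measure $\widetilde C_q(K,\cdot)$ is nonzero and finite. The main result of \cite{Sch26} (Theorem 2 there) is the converse.

\begin{theorem}\label{T1}
Let $q<0$. Every nonzero finite Borel measure $\varphi$ on $U$ is of the form $\varphi=\widetilde C_q(K,\cdot)$ with some $K\in ps(C)$.
\end{theorem}

Li, Ye and Zhu \cite{LYZ24} had settled the case where $\varphi$ has compact support in ${\rm int}\,C^\circ$. The proof in \cite{Sch26} depends on a derivative formula (Theorem \ref{T2} below), which is derived there from the convergence of Wulff shapes and of their normal vectors. It also uses an extension of the extremal problem from sets to functions, and two-sided estimates for ${\rm dist}(o,K)$ in terms of $\widetilde V_q(K)$. None of these is needed in Section \ref{sec3}.

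We do keep the functional of \cite{LYZ24, Sch26}, in exponential form; it goes back to \cite{HLYZ16}. We also keep a selection argument, for which \cite{Sch26} refers to \cite[Lemma 1]{Sch24a} and which we carry out in the usual way with distance functions (cf. \cite[Chap. 4]{RW98}). Two further ideas have precedents. Rescaling only some of the halfspaces that define a polytope is a tool in Semenov's work \cite{Sem22} on the Gauss image problem. Mussnig and Ulivelli \cite{MU26} avoid Aleksandrov's lemma in the classical Minkowski problem by combining a one-sided inequality with an identity for total masses. They work with Minkowski sums and with derivatives along parallel bodies, and they suggest that other Minkowski type problems should admit similar simplifications.

\section{Proof of Theorem \ref{T1}}\label{sec3}

The first lemma says that a boundary point is not cut off when a closed family of supporting hyperplanes, none of which passes through it, is moved slightly.

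\begin{lemma}\label{L1}
Let $K\in ps(C)$ and $v\in\Omega_C\setminus\eta_K$, and let $\omega\subseteq U$ be closed with $\alpha_K(v)\notin\omega$. Then there is a number $\lambda>1$ such that
$$ |\langle\rho_K(v)v,u\rangle|\ge\lambda\overline h_K(u)\quad\mbox{for all }u\in\omega.$$
\end{lemma}

\begin{proof}
Put $x:=\rho_K(v)v$. The function $u\mapsto\overline h_K(u)/|\langle x,u\rangle|$ is an infimum of continuous functions on $U$, hence upper semicontinuous. It is less than $1$ at each $u\in\omega$, because $u$ is not an outer normal vector of $K$ at $x$. Since $\omega$ is compact, the function is bounded on $\omega$ by a constant less than $1$.
\end{proof}

By the homogeneity of $\widetilde C_q$, we may assume that $\varphi(U)=1$. For $K\in ps(C)$, let
$$ \Psi(K):=\widetilde V_q(K)\,\exp\left(|q|\int_U\log\overline h_K\,\D\varphi\right),$$
with $\log 0:=-\infty$ and $\exp(-\infty):=0$. Then $0\le\Psi(K)<\infty$ by (\ref{2.1}), and $\Psi(\lambda K)=\Psi(K)$ for $\lambda>0$.

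\begin{lemma}\label{L2}
The functional $\Psi$ attains a positive maximum on $ps(C)$.
\end{lemma}

\begin{proof}
For $z\in{\rm int}\,C$, the function $\overline h_{C+z}=|\langle z,\cdot\rangle|$ has a positive minimum on $U$, so $\sup\Psi>0$. Choose $K_j\in ps(C)$ with $\Psi(K_j)\to\sup\Psi$, dilated so that ${\rm dist}(o,K_j)=1$. By the Arzel\`a--Ascoli theorem, we may assume that the $1$-Lipschitz functions ${\rm dist}(\cdot\,,K_j)$ converge locally uniformly on $\R^n$. The zero set $K$ of their limit is closed, does not contain $o$, and has these properties:
\begin{itemize}
\item[(a)] each point of $K$ is the limit of a sequence of points $x_j\in K_j$;
\item[(b)] each accumulation point of a sequence of points $x_j\in K_j$ lies in $K$.
\end{itemize}
Since every $K_j$ meets $\Sn$, (b) shows that $K\ne\emptyset$. By (a) and (b), $K$ inherits convexity and the inclusions $K+C\subseteq K\subseteq C$. Thus $K\in ps(C)$.

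Let $u\in U$ and $v\in\Omega_C$. By (a), $\limsup\overline h_{K_j}(u)\le|\langle x,u\rangle|$ for each $x\in K$. By (b), if $r:=\liminf\rho_{K_j}(v)$ is finite, then $rv\in K$. As $q<0$, it follows that
$$ \limsup_{j\to\infty}\,\log\overline h_{K_j}(u)\le\log\overline h_K(u),\qquad \limsup_{j\to\infty}\rho_{K_j}(v)^q\le\rho_K(v)^q.$$
By (\ref{2.1}) we have $\log\overline h_{K_j}\le 0$ and $\rho_{K_j}^q\le 1$. Hence Fatou's lemma applies to both integrals in $\Psi$ and gives $\Psi(K)\ge\lim\Psi(K_j)=\sup\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K$ maximize $\Psi$, and dilate it so that $\widetilde V_q(K)=1$. Then $\nu(\D v):=\frac1n\rho_K(v)^q\,\D v$ is a probability measure on $\Omega_C$, and $\widetilde C_q(K,\cdot)$ is its image under $\alpha_K$.

Fix a closed set $\omega\subseteq U$. For $\lambda>1$, we cut $K$ down to
$$ L_\lambda:=\{x\in K:|\langle x,u\rangle|\ge\lambda\overline h_K(u)\mbox{ for all }u\in\omega\}.$$
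This set is closed and convex, and it satisfies $L_\lambda+C\subseteq L_\lambda$ and
$$ \lambda K\subseteq L_\lambda\subseteq K.$$
In particular, $L_\lambda\in ps(C)$. The directions affected by the cut form the set
$$ A_\lambda:=\{v\in\Omega_C\setminus\eta_K:\rho_{L_\lambda}(v)>\rho_K(v)\}.$$
We have $\rho_{L_\lambda}\le\lambda\rho_K$ on $A_\lambda$ and $\rho_{L_\lambda}=\rho_K$ almost everywhere else, so
\begin{equation}\label{3.1}
\widetilde V_q(L_\lambda)\ge 1-(1-\lambda^q)\,\nu(A_\lambda).
\end{equation}
On the other hand, $\overline h_{L_\lambda}\ge\lambda\overline h_K$ on $\omega$ and $\overline h_{L_\lambda}\ge\overline h_K$ on $U$, so
$$ \Psi(K)\ge\Psi(L_\lambda)\ge\widetilde V_q(L_\lambda)\,\lambda^{|q|\varphi(\omega)}\,\Psi(K).$$
We divide by $\Psi(K)>0$ and use Bernoulli's inequality $s^a\le 1-(1-s)a$, valid for $s>0$ and $0\le a\le 1$. This gives
\begin{equation}\label{3.2}
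\widetilde V_q(L_\lambda)\le\lambda^{q\varphi(\omega)}\le 1-(1-\lambda^q)\,\varphi(\omega).
\end{equation}
Since $\lambda^q<1$, comparison of (\ref{3.1}) and (\ref{3.2}) shows that $\varphi(\omega)\le\nu(A_\lambda)$.

As $\lambda\downarrow 1$, the sets $A_\lambda$ decrease. If $\alpha_K(v)\notin\omega$, then Lemma \ref{L1} provides $\lambda>1$ with $\rho_K(v)v\in L_\lambda$, that is, with $v\notin A_\lambda$. Therefore $\bigcap_{\lambda>1}A_\lambda\subseteq\alpha_K^{-1}(\omega)$, and
$$ \varphi(\omega)\le\nu(\alpha_K^{-1}(\omega))=\widetilde C_q(K,\omega).$$
By the inner regularity of $\varphi$, this inequality extends from closed sets to all Borel sets $\omega\subseteq U$. Both sides are probability measures, so passing to complements gives the reverse inequality. Thus $\varphi=\widetilde C_q(K,\cdot)$.
\end{proof}

\section{The derivative formula for radial measures}\label{sec4}

The other theorem of \cite{Sch26} (Theorem 1 there) was not used above. It is of independent interest, and it also follows quickly from Lemma \ref{L1}.

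Let $G:(0,\infty)\to(0,\infty)$ be strictly decreasing and of class $C^1$, and suppose that $F(r):=-rG'(r)$ is bounded on $[a,\infty)$ for each $a>0$. For $K\in ps(C)$ and Borel sets $\omega\subseteq U$, put
$$ J_G(K):=\int_{\Omega_C}G(\rho_K(v))\,\D v,\qquad \mu_{F,K}(\omega):=\int_{\alpha_K^{-1}(\omega)}F(\rho_K(v))\,\D v.$$
Schneider calls $\mu_{F,K}$ the {\em $F$-radial measure} of $K$.

\begin{theorem}\label{T2}
For $K\in ps(C)$ and a continuous function $g:U\to\R$, the Wulff shapes
$$ K_t:=\{y\in C:|\langle y,u\rangle|\ge e^{tg(u)}\overline h_K(u)\mbox{ for all }u\in U\},\qquad |t|\le 1,$$
satisfy
$$ \frac{\D}{\D t}J_G(K_t)\Big|_{t=0}=-\int_U g\,\D\mu_{F,K}.$$
\end{theorem}

As in \cite{HLYZ16, Sch24b, Sch26}, we differentiate the radial function pointwise and then integrate. The pointwise step is a case of the familiar rule for differentiating a maximum (cf. Danskin \cite{Dan66}), and it does not require the normal vectors of $K_t$.

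\begin{proof}
Let $M:=\max|g|$. Since $K$ is the intersection of the closed halfspaces containing it, we have $K_0=K$ and hence $e^{M|t|}K\subseteq K_t\subseteq e^{-M|t|}K$. It follows that $K_t\in ps(C)$ and that $\delta_t:=\log\rho_{K_t}-\log\rho_K$ satisfies $|\delta_t|\le M|t|$.

Let $v\in\Omega_C\setminus\eta_K$, and put $x:=\rho_K(v)v$ and $u_0:=\alpha_K(v)$. Given $\varepsilon>0$, choose $\lambda>1$ by Lemma \ref{L1} for $\omega:=\{u\in U:|g(u)-g(u_0)|\ge\varepsilon\}$. We claim that
\begin{equation}\label{4.1}
tg(u_0)\le\delta_t(v)\le tg(u_0)+\varepsilon|t|\qquad\mbox{if }e^{2M|t|}\le\lambda.
\end{equation}
The left inequality follows from the constraint at $u_0$ in the definition of $K_t$, since $\overline h_K(u_0)=|\langle x,u_0\rangle|>0$. For the right one, we check that $y:=e^{tg(u_0)+\varepsilon|t|}x$ lies in $K_t$. The constraints at $u\notin\omega$ hold because $x\in K$ and $tg(u)\le tg(u_0)+\varepsilon|t|$. Those at $u\in\omega$ hold because
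$$ |\langle y,u\rangle|\ge e^{-M|t|}\lambda\overline h_K(u)\ge e^{M|t|}\overline h_K(u).$$

By (\ref{4.1}), $\delta_t(v)/t\to g(u_0)$ as $t\to 0$. Since $s\mapsto G(e^s)$ has derivative $-F(e^s)$, we obtain
$$ \lim_{t\to 0}\frac{G(\rho_{K_t}(v))-G(\rho_K(v))}{t}=-F(\rho_K(v))\,g(\alpha_K(v)).$$
By the mean value theorem, these quotients are at most $M\sup_{[a,\infty)}F$ in absolute value, where $a:=e^{-M}{\rm dist}(o,K)$. Integration over $\Omega_C$ and bounded convergence complete the proof.
\end{proof}

We conclude by explaining why only upper semicontinuity of $\overline h_K(u)$, in $u$ and in $K$, has been used. The arguments in \cite{Sch26} appeal to continuity in each variable, but this can fail when $u$ is in the boundary of $C^\circ$. Let $C\subset\R^3$ be a circular cone, and for $w\in\Gamma:=\Sn\cap{\rm bd}\,C^\circ$ let $K(w):=\{x\in C:|\langle x,w\rangle|\ge 1\}$. Then $\overline h_{K(w)}(w)=1$. For $u\in\Gamma\setminus\{w\}$, however, the ray $C\cap u^\perp$ meets $K(w)$, so that $\overline h_{K(w)}(u)=0$. Thus $\overline h_{K(w)}$ is discontinuous at $w$. Moreover, if $w_j\to w$ with $w_j\in\Gamma\setminus\{w\}$, then $K(w_j)\to K(w)$ in the sense of (a) and (b), although $\overline h_{K(w_j)}(w)=0$ for all $j$. Such sets do occur in Theorem \ref{T1}: a dilate of $K(w)$ is a solution for the Dirac measure at $w$. As the proofs above show, the statements of both theorems are unaffected.

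\end{document}
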